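\documentclass[leqno,12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\bf Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A simple proof of sharper $L^2$ extension]{A simple proof of Hosono's sharper $L^2$-extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A10, 32A36, 32W05.}
\keywords{Ohsawa-Takegoshi $L^2$-extension theorem, Hartogs domain, tensor power trick}

\begin{abstract}
We give a short proof of Hosono's weight-dependent $L^2$-extension theorem for planar domains. The estimate is obtained from H\"ormander's classical theorem on Cartesian powers of a domain, without using any $L^2$-extension theorem. The strict improvement in the strictly pseudoconvex case is obtained from an explicit formula, without solving a Monge-Amp\`ere equation.
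\end{abstract}

\maketitle

\section{Introduction}

By the {\it Ohsawa-Takegoshi $L^2$-extension theorem} \cite{OT}, holomorphic functions extend from suitable submanifolds of a bounded pseudoconvex domain with control of their weighted $L^2$-norms. The best constant valid for all plurisubharmonic weights was found by B\l ocki \cite{Blo1} and Guan-Zhou \cite{GZ}.

We recall the one-variable case for comparison. Throughout, $\Omega\subset\mathbb{C}$ is a bounded domain containing $0$, $\varphi$ is a subharmonic function on $\Omega$ with $\varphi(0)=0$, and $\lambda$ is Lebesgue measure. We write the Green function of $\Omega$ with pole $0$ as
$$G_{\Omega,0}(z)=\log|z|^2-B(z),$$
where $B$ is harmonic.

\begin{theorem}[Optimal estimate, \cite{Blo1}, \cite{GZ}]\label{thm:optimal}
Some $f\in\mathcal{O}(\Omega)$ satisfies $f(0)=1$ and $\int_\Omega|f|^2e^{-\varphi}d\lambda\leq\pi e^{B(0)}$.
\end{theorem}

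Hosono \cite{Hos} refined this bound by means of the pseudoconvex Hartogs domain
$$\widetilde{\Omega}:=\{(z,w)\in\Omega\times\mathbb{C}:|w|^2<e^{-\varphi(z)}\}.$$
A {\it Green-type function} on $\widetilde{\Omega}$ is a negative plurisubharmonic function $\widetilde{G}$ for which
\begin{equation}\label{eq:green}
\log|z|^2-\widetilde{B}(z,w)\leq\widetilde{G}(z,w)\leq\log|z|^2+\widetilde{A}(z,w)
\end{equation}
holds with continuous functions $\widetilde{A}$ and $\widetilde{B}$ on $\widetilde{\Omega}$. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Hos}}]\label{thm:main}
In the setting above, the following statements hold.
\begin{itemize}
\item[(1)] Given a Green-type function $\widetilde{G}$ and functions $\widetilde{A}$, $\widetilde{B}$ as in \eqref{eq:green}, one can find $f\in\mathcal{O}(\Omega)$ with $f(0)=1$ and
$$\int_\Omega|f|^2e^{-\varphi}d\lambda\leq\int_{|w|<1}e^{\widetilde{B}(0,w)}d\lambda(w).$$
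\item[(2)] If $\widetilde{\Omega}$ is strictly pseudoconvex, then it carries a Green-type function $\widetilde{G}$, with $\widetilde{A}$ and $\widetilde{B}$ as in \eqref{eq:green}, for which
$$\int_{|w|<1}e^{\widetilde{B}(0,w)}d\lambda(w)<\pi e^{B(0)}.$$
\end{itemize}
\end{theorem}

Our sign of $B$ is the one used in the proof in \cite{Hos}; the opposite sign in the statement of the arXiv version is a misprint.

The choice $\widetilde{G}(z,w)=G_{\Omega,0}(z)$ turns (1) into Theorem \ref{thm:optimal}, so (1) contains the inequality conjectured by Suita. In \cite{Hos}, (1) is deduced from the optimal extension theorem for a curve in a domain of $\mathbb{C}^2$, and the difficulty lies in that theorem. Its standard proofs use either modified $\bar\partial$-estimates with auxiliary functions determined by ordinary differential equations \cite{Blo1}, \cite{GZ}, or Berndtsson's positivity theorem \cite{BL}. A version has also been derived from Skoda's division theorem \cite{LMNZ}. Part (2) is proved in \cite{Hos} with the existence theorem and the minimum principle of Bedford-Taylor \cite{BT}. Kikuchi \cite{Kik} follows the same plan in higher dimensions, and Xu-Zhou \cite{XZ} obtain strictly sharper extension estimates from an optimal extension theorem of openness type.

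We use none of these results. Apart from basic properties of holomorphic and plurisubharmonic functions, the proof of (1) needs only H\"ormander's theorem with the constant given by the diameter. For (2), we add an explicit local barrier to $G_{\Omega,0}$.

The closest earlier argument is due to B\l ocki \cite{Blo2}. He bounded the Bergman kernel by the volume of sublevel sets of the pluricomplex Green function, first proving a universal inequality with the Donnelly-Fefferman estimate and then improving its constant by the {\it tensor power trick}. Xu-Zhou \cite{XZ}, who work with twisted $\bar\partial$-estimates, carried this trick over from points to more general sets. Our inequality \eqref{eq:key} is of the same type, and we take the trick from these papers. It was combined with H\"ormander's theorem earlier by Nazarov \cite{Naz} in convex geometry, and subexponential constants are discarded in a similar way in \cite{DWZZ}. The simplification here is that no universal inequality has to be proved first. We fix one domain and one cut-off function, and apply H\"ormander's theorem on the $N$-th power. The loss is a factor $O(N^2)$, which disappears on taking $N$-th roots. In particular, $\widetilde{G}$ is never differentiated or regularized.

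Both parts of Theorem \ref{thm:main} are proved in \S\ref{sect:main}. In \S\ref{sect:radial}, we note that its sharpness for radial weights follows from Fubini's theorem.

\section{Proof of the Main Theorem}\label{sect:main}

We use H\"ormander's theorem in the following form. For $g=\sum g_k\,d\bar z_k$ we put $|g|^2=\sum|g_k|^2$. Note that the dimension does not appear in the constant.

\begin{theorem}[{\cite[Theorem 2.2.3]{Hor}}]\label{thm:hormander}
Let $U\subset\mathbb{C}^n$ be a bounded pseudoconvex domain and let $\Psi\not\equiv-\infty$ be plurisubharmonic on $U$. For every $\bar\partial$-closed $(0,1)$-form $g$ with $\int_U|g|^2e^{-\Psi}d\lambda<\infty$, the equation $\bar\partial v=g$ has a solution with
$$\int_U|v|^2e^{-\Psi}d\lambda\leq e\,(\diam U)^2\int_U|g|^2e^{-\Psi}d\lambda.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} (1).]
Put $M:=\int_{|w|<1}e^{\widetilde{B}(0,w)}d\lambda(w)$. We may assume $M<\infty$, since otherwise $f\equiv1$ works. Fix a pseudoconvex domain $D\Subset\widetilde{\Omega}$ containing the origin, and let
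$$m:=\inf\Big\{\int_D|F|^2d\lambda:F\in\mathcal{O}(D),\ F(0)=1\Big\}.$$
Then $m|F(0)|^2\leq\int_D|F|^2d\lambda$ for every $F\in\mathcal{O}(D)$. Applying this in one factor at a time, we get
\begin{equation}\label{eq:product}
m^N|H(0)|^2\leq\int_{D^N}|H|^2d\lambda\qquad\text{for all }H\in\mathcal{O}(D^N).
\end{equation}
The function $q:=|z|^2e^{-\widetilde{B}}$ is continuous on $\widetilde{\Omega}$, and $q\leq e^{\widetilde{G}}$ by \eqref{eq:green}. With $S_b:=D\cap\{q<b\}$, we claim that
\begin{equation}\label{eq:key}
m\leq\lambda(S_b)/b\qquad\text{for }0<b<1.
\end{equation}

Fix $a\in(0,b)$. The compact sets $\overline{D}\cap\{q\leq a\}$ and $\overline{D}\cap\{q\geq b\}$ are disjoint, so there is a smooth function $\chi:\mathbb{C}^2\to[0,1]$ equal to $1$ near the first and to $0$ near the second. For $(x_1,\dots,x_N)\in D^N$, where $x_j=(z_j,w_j)$, define
$$\chi_N:=\chi(x_1)\cdots\chi(x_N),\qquad\Psi:=N\max_{1\leq j\leq N}\widetilde{G}(x_j).$$
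The function $\Psi$ is negative and plurisubharmonic. At a point where $\bar\partial\chi_N\neq0$, every $x_j$ lies in $S_b$, since otherwise $\chi_N\equiv0$ nearby. Also, some $x_j$ has $q(x_j)>a$, since otherwise $\chi_N\equiv1$ nearby. Hence $e^{-\Psi}\leq a^{-N}$ at such a point. Moreover,
$$|\bar\partial\chi_N|^2\leq N\sup_D|\bar\partial\chi|^2,\qquad(\diam D^N)^2=N(\diam D)^2.$$
Theorem \ref{thm:hormander} therefore gives a function $v$ on $D^N$ with $\bar\partial v=\bar\partial\chi_N$ and
\begin{equation}\label{eq:v}
\int_{D^N}|v|^2d\lambda\leq\int_{D^N}|v|^2e^{-\Psi}d\lambda\leq CN^2\big(\lambda(S_b)/a\big)^N,
\end{equation}
where $C:=e\,(\diam D)^2\sup_D|\bar\partial\chi|^2$ does not depend on $N$.

The function $H:=\chi_N-v$ is holomorphic, so $v$ is continuous. By the upper bound in \eqref{eq:green}, near the origin $e^{-\Psi}$ is at least a positive multiple of $(|z_1|^2+\dots+|z_N|^2)^{-N}$, which is not integrable on any neighborhood of the origin. Thus \eqref{eq:v} forces $v(0)=0$, and $H(0)=\chi_N(0)=1$. From \eqref{eq:product}, \eqref{eq:v} and $a<1$ we obtain
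$$m^N\leq2\int_{D^N}\big(\chi_N^2+|v|^2\big)d\lambda\leq2(1+CN^2)\big(\lambda(S_b)/a\big)^N.$$
Take $N$-th roots, let $N\to\infty$, and then let $a\uparrow b$. This proves \eqref{eq:key}.

Next we let $b\downarrow0$, rescaling as in \cite{BZ}. The substitution $z=\sqrt{b}\,\zeta$ shows that $\lambda(S_b)/b$ is the volume of
$$E_b:=\big\{(\zeta,w):(\sqrt{b}\,\zeta,w)\in D,\ |\zeta|^2<e^{\widetilde{B}(\sqrt{b}\,\zeta,w)}\big\}.$$
These sets lie in a fixed ball, because $\widetilde{B}$ is bounded on $\overline{D}$. If $(\zeta,w)\in E_b$ for arbitrarily small $b$, then $(0,w)\in\overline{D}\subset\widetilde{\Omega}$, so that $|w|<1$, and $|\zeta|^2\leq e^{\widetilde{B}(0,w)}$. The set defined by these two inequalities has volume $\pi M$. By \eqref{eq:key} and the reverse Fatou lemma,
$$m\leq\limsup_{b\downarrow0}\lambda(E_b)\leq\pi M.$$

Finally, exhaust $\widetilde{\Omega}$ by an increasing sequence of such domains $D_\nu$, and choose $F_\nu\in\mathcal{O}(D_\nu)$ with $F_\nu(0)=1$ and $\int_{D_\nu}|F_\nu|^2d\lambda\leq\pi M+1/\nu$. By Montel's theorem and Fatou's lemma, a subsequence converges to some $F\in\mathcal{O}(\widetilde{\Omega})$ with $F(0)=1$ and $\int_{\widetilde{\Omega}}|F|^2d\lambda\leq\pi M$. As in \cite{Hos}, set $f(z):=F(z,0)$. Then $f(0)=1$, and the mean-value inequality on the discs $\{|w|^2<e^{-\varphi(z)}\}$ gives
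\[
\pi\int_\Omega|f|^2e^{-\varphi}d\lambda\leq\int_{\widetilde{\Omega}}|F|^2d\lambda\leq\pi M.\qedhere
\]
\end{proof}

For (2), observe that $G_{\Omega,0}(z)$ is very negative near the line $\{z=0\}$. This leaves room to add the usual barrier at a strictly pseudoconvex boundary point on that line.

\begin{proof}[Proof of Theorem \ref{thm:main} (2).]
Since $\varphi(0)=0$, the point $p:=(0,1)$ lies on $\partial\widetilde{\Omega}$. Let $\rho$ be a strictly plurisubharmonic $C^2$ defining function of $\widetilde{\Omega}$ near $p$, and write $x=(z,w)$. After multiplying $\rho$ by a large constant, we may assume that $\rho(x)-|x-p|^2$ is plurisubharmonic on a ball $U=\{|x-p|<2r\}$. We take $r$ so small that $G_{\Omega,0}(z)<-r^2$ for $|z|<r$. Define
$$h(x):=\begin{cases}\max\{\rho(x)-|x-p|^2+r^2,\ 0\}&\text{on }\widetilde{\Omega}\cap U,\\ 0&\text{on }\widetilde{\Omega}\setminus U.\end{cases}$$
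As $\rho<0$ on $\widetilde{\Omega}\cap U$, we have $0\leq h<r^2$, and $h=0$ wherever $|x-p|\geq r$. Hence $h$ is continuous and plurisubharmonic on $\widetilde{\Omega}$. It vanishes for $|z|\geq r$, so our choice of $r$ makes
$$\widetilde{G}(z,w):=G_{\Omega,0}(z)+h(z,w)$$
negative. Thus $\widetilde{G}$ is a Green-type function, with $\widetilde{B}:=B(z)-h(z,w)$ and $\widetilde{A}:=-\widetilde{B}$. Since $\rho(p)=0$, we have $h(0,w)>0$ for all $w$ in the unit disc sufficiently close to $1$. Therefore
\[
\int_{|w|<1}e^{\widetilde{B}(0,w)}d\lambda(w)=e^{B(0)}\int_{|w|<1}e^{-h(0,w)}d\lambda(w)<\pi e^{B(0)}.\qedhere
\]
\end{proof}

The proof of (1) allows $\widetilde{\Omega}$ to be unbounded, as happens when $\varphi$ is not bounded below. The proof of (2) uses strict pseudoconvexity only at $(0,1)$.

\section{Radial case}\label{sect:radial}

Hosono also showed that Theorem \ref{thm:main} (1) attains the minimal norm for radial weights. This is not needed above, but his computation can be shortened as well.

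Let $\Omega=\Delta$ be the unit disc and $\varphi(z)=u(\log|z|^2)$, where $u:(-\infty,0)\to(0,\infty)$ is a convex increasing bijection. Following \cite[\S3]{Hos}, put
$$\psi(w):=-u^{-1}(-\log|w|^2)\quad(0<|w|<1),\qquad\psi(0):=0.$$
This function is continuous on $\Delta$. It is convex and increasing in $\log|w|^2$, hence subharmonic. Solving the inequality $|w|^2<e^{-\varphi(z)}$ for $|z|$ gives
\begin{equation}\label{eq:radial}
\widetilde{\Omega}=\{(z,w):|w|<1,\ |z|^2<e^{-\psi(w)}\}.
\end{equation}
So $\widetilde{G}:=\log|z|^2+\psi(w)$ is a Green-type function with $\widetilde{B}=-\psi$.

\begin{proposition}[{\cite[Proposition 3.1]{Hos}}]
We have $\int_\Delta e^{-\varphi}d\lambda=\int_\Delta e^{-\psi}d\lambda$.
\end{proposition}

\begin{proof}
By Fubini's theorem, both sides equal $\lambda(\widetilde{\Omega})/\pi$: the left by the definition of $\widetilde{\Omega}$, and the right by \eqref{eq:radial}.
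\end{proof}

Averaging over circles shows that $\int_\Delta|f|^2e^{-\varphi}d\lambda\geq\int_\Delta e^{-\varphi}d\lambda$ for every $f\in\mathcal{O}(\Delta)$ with $f(0)=1$. For this $\widetilde{G}$, the bound in Theorem \ref{thm:main} (1) is therefore exactly the minimum.

\end{document}
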